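\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\rhp}{\mathbb H_r}
\newcommand{\classB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Eremenko-Lyubich models by duality]{Eremenko-Lyubich models by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that every model $(\Omega,F)$ is realized, up to a
quasiconformal change of variable, by an entire function with bounded
singular set. We give a short proof. The Hahn-Banach theorem, applied with
the maximum of two explicit subharmonic functions, gives a holomorphic
approximation to $F$ that can be joined to $F$ by a linear cutoff. The proof
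also lowers the bound on the quasiconstant from $O(\rho^{-2})$ to
$O(\rho^{-1})$, which is the best possible order.
\end{abstract}

\maketitle

\section{Introduction}

For an entire function $f$, let $S(f)$ be the closure of the set of its
critical values and finite asymptotic values. The transcendental entire
functions for which $S(f)$ is bounded form the Eremenko-Lyubich class
$\classB$. If $f\in\classB$ and $R$ is large, then every component of
$\{|f|>R\}$ is mapped conformally onto a half-plane by a branch of $\log f$
\cite{EL}. Bishop \cite{Bishop} proved a converse: up to quasiconformal
equivalence, any collection of such maps comes from a function in $\classB$.
Our purpose is to give a simpler proof of his theorem. We begin with his
definitions.

Let $\Omega\subset\C$ be a non-empty open set. Its components $\Omega_j$,
called tracts, are assumed to be unbounded and simply connected, with
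connected boundaries. Let $\tau$ be a map from $\Omega$ to
$\rhp=\{x+iy:x>0\}$, and suppose that
\begin{enumerate}
\item[(a)] each compact set meets only finitely many tracts,
\item[(b)] each $\tau_j=\tau|_{\Omega_j}$ is a conformal map onto $\rhp$,
\item[(c)] $\tau(z_n)\to\infty$ implies $z_n\to\infty$.
\end{enumerate}
With $F=e^\tau$, the pair $(\Omega,F)$ is called a model. We write
$$\Omega(a)=\{z\in\Omega:\re\tau(z)>a\},\qquad
\Omega(a,b)=\{z\in\Omega:a<\re\tau(z)<b\}.$$

A continuous map $g\in W^{1,2}_{\rm loc}$ is $K$-quasiregular if
$|g_{\bar z}|\le\frac{K-1}{K+1}|g_z|$ almost everywhere, and
$K$-quasiconformal if it is also a homeomorphism. The least such $K$ is its
quasiconstant. We use two standard facts \cite[Chapters 3 and 5]{AIM}. First,
the quasiconstant of a composition is at most the product of the
quasiconstants. Second, by the measurable Riemann mapping theorem, a
non-constant $K$-quasiregular map $g:\C\to\C$ factors as $g=f\circ\varphi$,
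where $f$ is entire and $\varphi:\C\to\C$ is $K$-quasiconformal, and conformal
on any open set where $g$ is holomorphic.

\begin{thm}[All models occur]\label{main}
For every model $(\Omega,F)$ and every $0<\rho\le1$ there are $f\in\classB$ and
a quasiconformal map $\varphi:\C\to\C$ such that $f\circ\varphi=F$ on
$\Omega(\rho)$, and hence on $\Omega(2\rho)$. Moreover:
\begin{enumerate}
\item $|f\circ\varphi|\le e^{\rho}$ off $\Omega(\rho)$ and
$|f\circ\varphi|\le e^{2\rho}$ off $\Omega(2\rho)$. In particular, $\varphi$
gives a bijection between the tracts of $\Omega$ and the components of
$\{|f|>e^\rho\}$.
\item $S(f)\subset D(0,e^\rho)$.
\item The quasiconstant of $\varphi$ is at most $72/\rho$.
\item $\varphi$ is conformal off a closed set contained in
$\Omega(\rho/2,2\rho)$. Equivalently, $\varphi^{-1}$ is conformal off the image
of that set.
\end{enumerate}
\end{thm}

This is Theorem 1.1 of \cite{Bishop} with two improvements: there the identity
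holds on $\Omega(2\rho)$, and the bound in (3) is $O(\rho^{-2})$. (In
\cite{Bishop}, part (4) is worded for $\varphi^{-1}$, with the exceptional set
named in the plane of the model. The form above is the one proved in
Section~2 of that paper.) By an argument of Rempe-Gillen, the theorem implies
that every disjoint type model is quasiconformally conjugate, near its Julia
set, to a function in $\classB$; see \cite[Theorem 1.2]{Bishop}. We have
nothing to add to that deduction.

Before Bishop's work, models were approximated by Cauchy integrals. This was
done in \cite{RRRS} for a single tract on which $\tau$ extends to a conformal
map onto a sector larger than $\rhp$. Rempe-Gillen \cite{Rempe} needed only an
extension to $\{x>-14\log_+|y|\}$, and showed that the error can be absorbed by
a quasiconformal map. For a general model, Bishop transplants a Blaschke
product to the complement of $\overline{\Omega(1)}$ and selects its zeros by
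estimates of harmonic measure. Its argument does not turn at the same rate as
that of $F$, so he joins the two functions by straightening, aligning
partitions, folding, and interpolating between $\exp$ and $\cosh$. This is the
only earlier proof we know. It is the one described in Rippon's recent review
\cite{Rippon}, adapted to the disk in \cite{BRS}, and used in \cite{HWY}.

The proof below needs none of those steps. Extend $F$ by zero off $\Omega$. We
show that for every $R\ge16$ there is a holomorphic function $h$ on
$\{|F|<R\}$ with
\begin{equation}\label{approx}
|h-F|\le12\sqrt R.
\end{equation}
When $R$ is a large constant, this error is small compared with $F$ near the
level $|F|=R$. Thus $h$ and $F$ already turn at the same rate there, and a
linear cutoff joins them quasiregularly. A horizontal stretch in the $\tau$
coordinate then moves the join into $\Omega(\rho/2,2\rho)$.

Several ingredients are borrowed. The plan of approximating first and
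correcting quasiconformally afterwards is that of \cite{Rempe}, and the stretch
is adapted from \cite[Section 2]{Bishop}. The use of the Hahn-Banach theorem is
the one familiar from Nehari's theorem and from Wolff's proof of the corona
theorem \cite[Chapters IV and VIII]{Garnett}. Lemma \ref{duality} is a crude
relative of the selection theorems of Alexander and Wermer \cite{AW} and
S{\l}odkowski \cite{Slod}, from which Berndtsson and Ransford \cite{BR}
obtained bounded solutions of the $\bar\partial$-equation; we prove it
directly. What appears to be new is the estimate (\ref{approx}) for arbitrary
models, together with the observation behind it, Lemma \ref{patching}.

The proof occupies Sections \ref{sec reduction}--\ref{sec patching}. Section
\ref{sec sharp}, which is independent of the rest, shows that the order
$1/\rho$ in (3) cannot be improved.

\section{Reduction of Theorem \ref{main} to a fixed level}
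\label{sec reduction}

From now on $F=0$ off $\Omega$, and we set $u=\re\tau$ on $\Omega$ and $u=0$
off $\Omega$. Thus $|F|\le e^u$ everywhere, and $\Omega(a)=\{u>a\}$ for
$a\ge0$.

\begin{lemma}\label{topology}
The function $u$ is continuous on $\C$. For $a>0$, each component of $\{u<a\}$
is conformally equivalent to the unit disk $\D$.
\end{lemma}

\begin{proof}
Continuity is in question only at points $z\notin\Omega$. Suppose $z_n\to z$
and $u(z_n)\ge\epsilon>0$. By (a) and (c) we can pass to a subsequence that
lies in one tract $\Omega_j$ and along which $\tau(z_n)$ has a finite limit
$\zeta$. Then $\re\zeta\ge\epsilon$, so $z=\tau_j^{-1}(\zeta)\in\Omega$, a
contradiction.

The set $\{u\ge a\}$ is the union of the sets $\tau_j^{-1}(\{x\ge a\})$, which
are connected and, by (c), unbounded. So $\{u<a\}$ is a proper open subset of
$\C$ whose complement in the sphere is connected. Its components are therefore
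simply connected, and the Riemann mapping theorem applies.
\end{proof}

We claim that it is enough to extend $F$ from one fixed, high level.

\begin{prop}\label{fixed}
There is a $2$-quasiregular map $G:\C\to\C$ that is holomorphic on $\{u<10\}$,
equals $F$ on $\{u\ge11\}$, and satisfies $|G|\le e^{11}$ on $\{u\le11\}$.
\end{prop}

Assume this for now. Let $\ell:[0,\infty)\to[0,\infty)$ be the homeomorphism
with
$$\ell(x)=x\quad(x\le 2\rho/3),\qquad \ell(x)=x+12-\rho\quad(x\ge\rho),$$
that is affine in between. Its slopes lie in $[1,36/\rho]$, so
$\sigma(x+iy)=\ell(x)+iy$ is a $(36/\rho)$-quasiconformal map of $\rhp$ onto
itself. Define a bijection $\psi$ of the plane by
$\psi=\tau_j^{-1}\circ\sigma\circ\tau_j$ on $\Omega_j$ and $\psi(z)=z$ off
$\Omega$. It is the identity on $\{u<2\rho/3\}$, and this open set together
with $\Omega$ covers $\C$. Hence $\psi$ is $(36/\rho)$-quasiconformal on $\C$.
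Note that $u\circ\psi=\ell\circ u$. The map
$$g=e^{\rho-12}\,G\circ\psi$$
is $(72/\rho)$-quasiregular, so $g=f\circ\varphi$ with $f$ entire and $\varphi$
as in (3).

On $\{u\ge\rho\}$ we have $\tau\circ\psi=\tau+12-\rho$, and so $g=F$. On
$\{u\le\rho\}$ we have $u\circ\psi\le12$, so $|G\circ\psi|\le e^{12}$ and
$|g|\le e^\rho$. This gives both bounds in (1). It also shows that
$\{|f|>e^\rho\}=\varphi(\Omega(\rho))$, and $\Omega(\rho)$ has exactly one
component in each tract.

On $\{u<2\rho/3\}$ we have $g=e^{\rho-12}G$, which is holomorphic there. So $g$
is holomorphic, and $\varphi$ is conformal, off the closed set
$\{2\rho/3\le u\le\rho\}\subset\Omega(\rho/2,2\rho)$. This is (4).

Finally, $\{|G|>e^{11}\}=\Omega(11)$, and on this set $G=e^\tau$ is an
infinite-sheeted covering of $\{|w|>e^{11}\}$. Since
$f=e^{\rho-12}G\circ\psi\circ\varphi^{-1}$, the function $f$ is an
infinite-sheeted covering over $\{|w|>e^{\rho-1}\}$. Thus $f$ is
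transcendental and has no critical or asymptotic values in that region. This
proves (2) and shows that $f\in\classB$.

\section{The proof of Theorem \ref{main}}\label{sec proof}

It remains to prove Proposition \ref{fixed}. We need two lemmas, whose proofs
are given in the next two sections.

\begin{lemma}[Duality]\label{duality}
Let $V$ be a domain conformally equivalent to $\D$, let $H:V\to\C$ be a bounded
Borel function, and let $M>0$. Suppose that for every holomorphic $k$ on $V$
there is a continuous subharmonic function $s$ on $V$ with
\begin{equation}\label{sandwich}
\re(kH)\le s\le\re(kH)+M|k|.
\end{equation}
Then there is a holomorphic $h$ on $V$ with $|h-H|\le2M$.
\end{lemma}

\begin{lemma}[Patching]\label{patching}
If $R\ge16$ and $V$ is a component of $\{u<\log R\}$, then the hypothesis of
Lemma \ref{duality} holds for $H=F$ and $M=6\sqrt R$.
\end{lemma}

Applied to each component of $\{u<\log R\}$, as Lemma \ref{topology} allows,
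these give (\ref{approx}). Take $R=e^{12}$ and put $\delta=e^{10}/3$. Since
$e^4>36$, we get a holomorphic $h$ on $\{u<12\}$ with
$$|h-F|\le12e^6<\delta.$$
Define
$$G=\begin{cases}
h,& u\le10,\\
F+(11-u)(h-F),& 10\le u\le11,\\
F,& u\ge11.
\end{cases}$$
Because $h$, $F$ and $u$ are smooth on $\Omega(0,12)$, the map $G$ is locally
Lipschitz on $\C$. It is holomorphic on $\{u<10\}$ and on $\{u>11\}$, and the
analytic curves where $u=10$ or $u=11$ have zero area. So we only have to
estimate its dilatation on $\Omega(10,11)$.

Fix a tract and use the coordinate $\zeta=x+iy=\tau_j(z)$. The function
$v=(h-F)\circ\tau_j^{-1}$ is holomorphic and bounded by $\delta$ on
$\{0<x<12\}$. By Cauchy's estimate, $|v'|\le\delta$ on $\{10<x<11\}$. On this
strip $G=e^\zeta+(11-x)v$ and $|e^\zeta|\ge3\delta$, so
$$|G_{\bar\zeta}|=\tfrac12|v|\le\tfrac12\delta,\qquad
|G_\zeta|=\bigl|e^\zeta+(11-x)v'-\tfrac12v\bigr|\ge\tfrac32\delta.$$
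The ratio is at most $1/3$, so $G$ is $2$-quasiregular.

On $\{u\le10\}$ we have $|G|\le e^{10}+\delta\le e^{11}$. On
$\{10\le u\le11\}$ we have $|G|\le e^u+(11-u)e^{10}\le e^{11}$, by the mean
value theorem. This proves Proposition \ref{fixed}, and with it Theorem
\ref{main}, once the two lemmas are established.

\section{Approximating by duality}\label{sec duality}

\begin{proof}[Proof of Lemma \ref{duality}]
The statement is conformally invariant, so we may take $V=\D$. Fix $0<r<1$. Let
$m$ be normalized arclength on $\{|z|=r\}$, and let $P[\,\cdot\,]$ be the
Poisson integral for the disk $D(0,r)$.

First let $k$ be a polynomial with $k(0)=0$. Then (\ref{sandwich}) forces
$s(0)=0$, and the sub-mean value inequality gives
$$0\le\int s\,dm\le\re\int kH\,dm+M\int|k|\,dm.$$
Multiplying $k$ by a suitable unimodular constant, we get
$$\Bigl|\int kH\,dm\Bigr|\le M\int|k|\,dm.$$
By the Hahn-Banach theorem, the functional $k\mapsto\int kH\,dm$ extends from
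these polynomials to $L^1(m)$ with norm at most $M$. So there is
$b\in L^\infty(m)$ with $\|b\|_\infty\le M$ and $\int z^n(H-b)\,dm=0$ for all
$n\ge1$. In other words, the negative Fourier coefficients of $H-b$ vanish.
Hence $h_r=P[H-b]$ is holomorphic on $D(0,r)$, and $|h_r-P[H]|\le M$.

Next let $k$ be a constant $c$ with $|c|=1$. For the corresponding $s$ we have,
on $D(0,r)$,
$$\re(cH)\le s\le P[s]\le\re(cP[H])+M.$$
Since $c$ is arbitrary, $|H-P[H]|\le M$. Therefore $|h_r-H|\le2M$ on $D(0,r)$.
As $H$ is bounded, Montel's theorem gives a sequence $r\to1$ along which $h_r$
converges locally uniformly on $\D$. The limit is the required $h$.
\end{proof}

\section{Patching two subharmonic functions}\label{sec patching}

The idea is to compare the fixed disk $D(0,8)$ with the moving disk
$D(F,6|F|^{1/2})$. Near $\partial\Omega$ the fixed disk contains the moving
one, and a little further inside $\Omega$ the inclusion is reversed. The
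functions $q$ and $p$ below are the support functions of these two disks, and
we pass from one to the other by taking their maximum.

\begin{proof}[Proof of Lemma \ref{patching}]
Given a holomorphic $k$ on $V$, set
$$q=8|k|\ \text{ on } V,\qquad
p=\re(kF)+6\,|ke^{\tau/2}|\ \text{ on } V\cap\Omega.$$
Both functions are continuous and subharmonic. Let $t=e^{u/2}$. This is
continuous on $V$, satisfies $1\le t<\sqrt R$, and exceeds $1$ exactly on
$V\cap\Omega$. On that set $|F|=t^2$, so
$$(6t-t^2)|k|\le p\le(6t+t^2)|k|.$$
Thus $p\le q$ where $1<t\le1.1$, and $p\ge q$ where $2\le t\le4$. Consequently
the formulas
$$s=\begin{cases}
q,& t<1.1,\\
\max(p,q),& 1<t<4,\\
p,& t>2,
\end{cases}$$
agree where they overlap. They are given on three open sets that cover $V$, so
$s$ is continuous and subharmonic on $V$.

On $V\cap\Omega$ we have $s\ge p\ge\re(kF)$, and elsewhere $s\ge0=\re(kF)$.
This is the lower bound in (\ref{sandwich}). For the upper bound, at each point
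either $s=p$, or $s=q$ and $t<4$. In the first case $s-\re(kF)=6t|k|$. In the
second, $s-\re(kF)\le(8+16)|k|$. Both are at most $6\sqrt R\,|k|$, because
$R\ge16$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Sharpness of the quasiconstant}\label{sec sharp}

Consider the model whose tracts are the right and left half-planes, with
$\tau(z)=z$ on the first and $\tau(z)=-z$ on the second.

\begin{prop}
Let $0<\rho\le1$, and let $g:\C\to\C$ be $K$-quasiregular, with $g=F$ on
$\Omega(2\rho)$ and $|g|\le e^{2\rho}$ elsewhere. Then $K\ge c/\rho$, where
$c>0$ is an absolute constant.
\end{prop}

\begin{proof}
Let $T$ be a positive integer multiple of $\pi$, let $Q=[-2,2]\times[-T,T]$,
and put
$$\chi(z)=\max(0,1-\dist(z,Q)),\qquad E=\iint\chi^2|Dg|^2\,dx\,dy,$$
where $|Dg|$ is the operator norm. Since $g(\pm2\rho+iy)=e^{2\rho\pm iy}$, the
Cauchy-Schwarz inequality gives
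$\int_{-2\rho}^{2\rho}|g_x|^2\,dx\ge\rho^{-1}\sin^2y$ for almost every $y$.
Hence $E\ge T/\rho$.

On the other hand, the Jacobian satisfies $|Dg|^2\le KJ_g$, and integration by
parts gives
$$E\le K\iint\chi^2J_g\,dx\,dy\le2K\iint\chi|\nabla\chi|\,|g|\,|Dg|\,dx\,dy.$$
Here $|\nabla\chi|\le1$, and $|g|\le e^3$ on the support of $\chi$. The part of
the support of $\nabla\chi$ in $\{|x|>2\}$ has area $O(T)$, and
$|Dg|=|F'|\le e^3$ there. The remaining part has area $8$, so by Cauchy-Schwarz
it contributes $O(\sqrt E)$ to the last integral. Thus $E\le CK(T+\sqrt E)$
with $C$ absolute. Dividing by $E$ gives $1\le CK(\rho+\sqrt{\rho/T})$, and we
let $T\to\infty$.
\end{proof}

\end{document}
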